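\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\ba}{{\mathbf{a}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\Jind}{{\operatorname{J}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{abschnitt}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Left cells of infinite Coxeter groups]{Left cells and constructible
representations for infinite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The left cell modules of a finite Coxeter group are constructible, and they
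are projective over Rouquier's ring. We study both statements for infinite
Coxeter groups of finite rank. We show that the set of isomorphism classes
of left cell modules, taken with their bases, is the colimit of the
corresponding sets for the $2$-spherical parabolic subgroups. For groups of
FC type this classifies the left cell modules, and all of them arise by
truncated induction from constructible representations of finite parabolic
subgroups. We also show that, for any Coxeter group of finite rank, the
completed left cell modules are all projective if and only if there are
finitely many left cells. The results are unconditional for equal
parameters. For unequal parameters we assume Lusztig's properties
(P1)--(P15).
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $L$ be a weight
function with $L(s)>0$ for all $s\in S$. Each left cell $\Gamma$ of $W$
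gives a module $[\Gamma]$ for the Iwahori--Hecke algebra $H$, together with
a basis. An isomorphism of two such modules will be called \emph{based} if
it sends basis elements to basis elements up to sign. It is the same thing
as an isomorphism of the $W$-graphs up to signs.

For finite $W$, two facts describe these modules. First, they afford exactly
the constructible representations. This is due to Lusztig \cite{Lu86} for
Weyl groups with equal parameters, and to Geck \cite{Ge05} for general $L$,
given the properties (P1)--(P15) of \cite[14.2]{Lu03}. Secondly, they become
projective over a suitable localisation of $\Z[v,v^{-1}]$; see Gyoja
\cite{Gy}, Rouquier \cite{Ro} and \cite[\S 3]{Ge05}. The aim of this paper
is to see what becomes of these two facts when $W$ is infinite. There may
then be infinitely many left cells, and the modules may have infinite rank.
Throughout we make the following assumption.
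\begin{itemize}
\item[(P)] The properties (P1)--(P15) hold for $W_I,L$, for every
$I\subseteq S$.
\end{itemize}
If $L$ is constant on $S$, then (P) is a theorem. It follows from
\cite[Chap.~15]{Lu03}, the positivity theorem of Elias--Williamson
\cite{EW} and the boundedness theorem of Chen--Hu \cite{CH}.

Let $\cC(I)$ be the set of left cell modules of $W_I$ up to based
isomorphism. For $I\subseteq I'$, truncated induction gives a map
$\Jind_I^{I'}\colon\cC(I)\to\cC(I')$; see (\ref{trunc}). A subset
$I\subseteq S$ is \emph{$2$-spherical} if $st$ has finite order for all
$s,t\in I$. Let $\cI$ be the set of these subsets, ordered by inclusion.

\begin{thm} \label{mainA} Assume {\rm (P)}. Then truncated induction gives
a bijection
\[ \operatorname*{colim}_{I\in\cI}\ \cC(I)\ \stackrel{\sim}{\longrightarrow}
\ \cC(S).\]
Moreover, every distinguished involution $d$ of $W$ can be written as
$d=xd_0x^{-1}$, where $l(d)=2l(x)+l(d_0)$, the element $d_0$ is a
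distinguished involution of some $W_I$ with $I\in\cI$, and the left cells
of $d$ and $d_0$ in $W$ have based isomorphic modules.
\end{thm}

Thus every left cell module of $W$ comes from a $2$-spherical parabolic
subgroup, and all coincidences between these modules are accounted for
inside such subgroups. Recall that $W$ is of \emph{FC type} if $W_I$ is
finite for all $I\in\cI$.

\begin{cor} \label{corA} Assume {\rm (P)} and that $W$ is of FC type. Then
$W$ has finitely many left cell modules up to based isomorphism. Each of
them is the truncated induction of a left cell module of a finite parabolic
subgroup, and the latter module affords a constructible representation.
\end{cor}

For the second fact we pass to the completion $\hat{H}$ of $H$ with respect
to $v^{-1}$, in which all the denominators used in the finite case are
invertible (after exchanging $v$ and $v^{-1}$). The next theorem applies to
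every Coxeter group of finite rank.

\begin{thm} \label{mainB} Assume {\rm (P)}. The completed module
$\widehat{[\Gamma]}$ is projective over $\hat{H}$ for every left cell
$\Gamma$ if and only if $W$ has finitely many left cells.
\end{thm}

These results fall short of a complete theory in two respects. We do not
prove any new case of (P1)--(P15). And Theorem~\ref{mainA} gives no
information when $W$ itself is infinite and $2$-spherical; see
Remark~\ref{open}.

The closest earlier work is the following. The cells of right-angled groups
were described by Belolipetsky \cite{Be} for equal parameters. Xie
\cite{Xie} treated right-angled groups and groups with complete graph for
all $L$, and Gao--Xie \cite{GX} treated hyperbolic groups of rank $3$. They
prove (P1)--(P15) by means of explicit factorisations of the elements of
each cell, which also determine the distinguished involutions. That
distinguished involutions should in general be obtained by conjugation from
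finite parabolic subgroups belongs to the conjectures of
Belolipetsky--Gunnells \cite{BG}. That every two-sided cell should meet a
finite parabolic subgroup is part of Lusztig's conjecture
\cite[13.12]{Lu03}. The ``if'' part of Theorem~\ref{mainB} uses the argument
that Lusztig gave for affine Weyl groups in \cite{Lu87}. We have not found
the ``only if'' part, or the classification in Theorem~\ref{mainA}, in the
literature.

Our method needs no explicit description of the cells. If $st$ has infinite
order, then $W$ is an amalgam of two parabolic subgroups. We split a product
in $H$ into a part which lies over the amalgamated subgroup and a part which
is reduced. This splitting is modelled on the proof of Haagerup's inequality
\cite{Ha} and its versions for amalgamated free products. The first part is
controlled by a lemma on linear forms, Lemma~\ref{forms}.

Section~2 collects the consequences of (P) that we use. In Section~3 we
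express based isomorphisms in terms of the ring $J$. Section~4 contains the
main computation. Theorems~\ref{mainA} and~\ref{mainB} are proved in
Sections~5 and~6, and Section~7 gives examples.

\section{Lusztig's conjectures} \label{sec:conj}

\begin{abschnitt} {\bf Degrees.} \label{deg} We use the conventions of
\cite{Lu03}. The algebra $H$ is free over $A=\Z[v,v^{-1}]$ with basis
$\{T_w\}$, and $(T_s-v^{L(s)})(T_s+v^{-L(s)})=0$. The Kazhdan--Lusztig basis
is $c_w=T_w+\sum_{y<w}p_{y,w}T_y$, with $p_{y,w}\in v^{-1}\Z[v^{-1}]$. For
$h\in H$, let $[z]h$ be the coefficient of $c_z$ in $h$, and put
$h_{x,y,z}=[z](c_xc_y)$. The degrees of the $h_{x,y,z}$ are bounded above by
\cite{CH}; see Hu--Xue \cite{HX} for the optimal bound. We set
\[ \ba(z)=\max_{x,y}\deg h_{x,y,z},\qquad
g_{x,y}^z=\mbox{coefficient of $v^{\ba(z)}$ in $h_{x,y,z}$}.\]
So $g_{x,y}^z$ is Lusztig's $\gamma_{x,y,z^{-1}}$. Since $T_w-c_w$ is a
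$v^{-1}\Z[v^{-1}]$-combination of elements $c_y$ with $y<w$, we have:
\begin{itemize}
\item[(a)] $[z]T_w$ has degree $\leq 0$ and constant term $\delta_{z,w}$.
\item[(b)] $[z](T_xT_y)$ has degree $\leq\ba(z)$, and its coefficient of
$v^{\ba(z)}$ is $g_{x,y}^z$.
\end{itemize}
If $w=w'w''$ and $l(w)=l(w')+l(w'')$, we call $w'$ a \emph{prefix} and $w''$
a \emph{suffix} of $w$. Then $w\leq_\cR w'$ and $w\leq_\cL w''$. Hence (P4)
and (P9) give:
\begin{itemize}
\item[(c)] The span $H_{\geq n}$ of the $c_w$ with $\ba(w)\geq n$ is a
two-sided ideal.
\item[(d)] If $w'$ is a prefix or a suffix of $w$, then $\ba(w')\leq\ba(w)$.
If $w'$ is a suffix and equality holds, then $w\sim_\cL w'$.
\end{itemize}
\end{abschnitt}

\begin{abschnitt} {\bf The ring $J$.} \label{ringJ} Let $\cD$ be the set of
distinguished involutions, and let $n_d=\pm1$ be the sign attached to
$d\in\cD$ by (P5). Each left cell and each right cell contains exactly one
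element of $\cD$. We write $\Gamma_d$ for the left cell of $d$. The ring $J$
has a $\Z$-basis $\{t_w\}$ with $t_xt_y=\sum_z g_{x,y}^zt_z$, and an
anti-involution $t_w^*=t_{w^{-1}}$. It has no identity if $\cD$ is infinite.
Put $e_d=n_dt_d$. The following facts come from (P2), (P3), (P5)--(P8) and
(P13); see \cite[Chap.~18]{Lu03}.
\begin{itemize}
\item[(a)] If $g_{x,y}^z\neq0$, then $z\sim_\cR x$ and $z\sim_\cL y$.
\item[(b)] We have $t_we_d=t_w$ if $w\sim_\cL d$, and $t_we_d=0$ otherwise.
The same holds for $e_dt_w$, with $\sim_\cR$ in place of $\sim_\cL$.
\item[(c)] Let $\langle\ ,\ \rangle$ be the form on $J$ for which $\{t_w\}$
is orthonormal. Then
$\langle jj',j''\rangle=\langle j',j^*j''\rangle=\langle j,j''j'^*\rangle$
for all $j,j',j''\in J$.
\end{itemize}
For a left cell $\Gamma$, the module $[\Gamma]$ has the $A$-basis
$\{c_y\mid y\in\Gamma\}$, and $c_x\cdot c_y=\sum_{z\in\Gamma}h_{x,y,z}c_z$.
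(In \cite{Ge05} this module is twisted by an automorphism of $H$, which
makes no difference here.) By (P9), $H_{\geq n}/H_{\geq n+1}$ is the direct
sum of the $[\Gamma]$ with $\ba(\Gamma)=n$. Taking the coefficient of
$v'^{\,n}$ in (P15), we obtain:
\begin{itemize}
\item[(d)] The rule $c_y\cdot t_w=\sum_z g_{y,w}^zc_z$ defines a right
action of $J$ on $H_{\geq n}/H_{\geq n+1}$ which commutes with the left
action of $H$.
\end{itemize}
\end{abschnitt}

\begin{abschnitt} {\bf Parabolic subgroups.} \label{parab} Let
$I\subseteq S$. The $c_u$ with $u\in W_I$ form the Kazhdan--Lusztig basis of
the subalgebra $H_I$. By (P12), the $\ba$-function of $W_I$ is the
restriction of that of $W$. So the ring $J_I$ of $W_I$ is a subring of $J$,
and $\cD_I=\cD\cap W_I$. By (P13), the left (or right) cells of $W_I$ are
the non-empty intersections of $W_I$ with those of $W$.

Let $X_I$ be the set of $x\in W$ which are shortest in $xW_I$, and put
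$Y_I=X_I^{-1}$. Fix $x\in X_I$. The $T_{x'u}$ with $x'\in X_I$, $x'<x$ and
$u\in W_I$ span a right $H_I$-submodule of $H$. It is also spanned by the
corresponding $c_{x'u}$, and $c_{xu}\equiv T_xc_u$ modulo this submodule;
see \cite[9.10]{Lu03}. Hence, for $u,u',u''\in W_I$:
\begin{itemize}
\item[(a)] $h_{xu,u',xu''}=h_{u,u',u''}$.
\item[(b)] If $u\sim_\cR u'$, then $xu\sim_\cR xu'$.
\end{itemize}
\end{abschnitt}

The next lemma will be applied to parabolic subgroups of $W$.

\begin{lem} \label{forms} Let $f\colon H\to A$ be a non-zero $A$-linear map
such that the degrees of the $f(c_w)$ are bounded above. Then
\[ \max_{w\in W}\big(\deg f(c_w)+\ba(w)\big)=\max_{x,y\in W}\deg f(T_xT_y).\]
\end{lem}

\begin{proof} The left hand side is an integer $\mu$, since $\ba$ is
bounded. By (\ref{deg})(b), we have $\deg f(T_xT_y)\leq\mu$ for all $x,y$.
Choose $w$ which attains $\mu$, and let $d\in\cD$ lie in the right cell of
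$w$. Since $t_dt_w=\pm t_w$, the coefficient $[z](T_dT_w)$ has degree
$\ba(w)$ for $z=w$, and degree $<\ba(z)$ for $z\neq w$. So exactly one term
of $f(T_dT_w)=\sum_z[z](T_dT_w)\,f(c_z)$ has degree $\mu$.
\end{proof}

\section{Isomorphisms of left cells} \label{sec:iso}

\begin{lem} \label{inv} Let $w\in W$ and $d,d'\in\cD$, with $w\sim_\cR d$
and $w\sim_\cL d'$. The following are equivalent:
\begin{itemize}
\item[(a)] $t_wt_w^*=e_d$;
\item[(b)] $t_w^*t_w=e_{d'}$;
\item[(c)] $t_wt_w^*$ has norm $1$;
\item[(d)] $t_w^*t_w$ has norm $1$.
\end{itemize}
\end{lem}

\begin{proof} We have $\langle e_d,t_wt_w^*\rangle=\langle e_dt_w,t_w\rangle
=1$, and $e_d$ has norm $1$. So (a) and (c) are equivalent, and likewise (b)
and (d). By (\ref{ringJ})(c), the squared norms in (c) and (d) are both
equal to $\langle t_wt_w^*t_w,t_w\rangle$.
\end{proof}

If these conditions hold, we say that $w$ is \emph{invertible} and that it
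\emph{links} $d$ to $d'$. In that case $j\mapsto jt_w$ is an isometry
$Je_d\to Je_{d'}$, with inverse $j\mapsto jt_w^*$. These lattices have
orthonormal bases indexed by $\Gamma_d$ and $\Gamma_{d'}$, so the isometry
sends basis elements to basis elements up to sign. In particular, if $w_1$
links $d$ to $d'$ and $w_2$ links $d'$ to $d''$, then
$t_{w_1}t_{w_2}=\pm t_w$ for some $w$, and $w$ links $d$ to $d''$.

We write $d\approx d'$ if some element links $d$ to $d'$. This is an
equivalence relation on $\cD$. Let $\approx_I$ be the corresponding relation
on $\cD_I$, defined by the invertible elements of $W_I$.

\begin{prop} \label{based} There is a based isomorphism
$[\Gamma_d]\to[\Gamma_{d'}]$ if and only if $d\approx d'$.
\end{prop}

\begin{proof} If $w$ links $d$ to $d'$, then right multiplication by $t_w$
is a based isomorphism, by (\ref{ringJ})(d) and the remarks above.

Conversely, let $\theta$ be a based isomorphism. The largest degree of a
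matrix coefficient of an element $c_x$ on $[\Gamma_d]$ is $\ba(d)$, since
$t_dt_d\neq0$. Hence $\ba(d)=\ba(d')$. Comparing the coefficients of
$v^{\ba(d)}$, we see that the signed bijection of bases given by $\theta$
defines a map of left $J$-modules $\theta_0\colon Je_d\to Je_{d'}$. Write
$\theta_0(e_d)=\pm t_w$. Then $w\sim_\cL d'$ and $e_dt_w=t_w$, so
$w\sim_\cR d$. Now $t_w^*$ is a basis element of $Je_d$, and so
$t_w^*t_w=\pm\theta_0(t_w^*)$ has norm $1$.
\end{proof}

\begin{abschnitt} {\bf Truncated induction.} \label{trunc} Let $\Gamma'$ be
a left cell of $W_I$. By Geck \cite{Ge03}, the set $X_I\Gamma'$ is a union
of left cells of $W$, and their modules are the factors in a filtration of
$H\otimes_{H_I}[\Gamma']$. By (\ref{deg})(d), all these cells have
$\ba$-value $\geq\ba(\Gamma')$, and equality holds only for the left cell
$\Gamma$ which contains $\Gamma'$. We define
$\Jind_I^S[\Gamma']:=[\Gamma]$. For finite $W$, this agrees with Lusztig's
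truncated induction; see \cite[\S 5]{Ge05}.

By Proposition~\ref{based}, we may identify $\cC(I)$ with
$\cD_I/{\approx_I}$. For $I\subseteq I'$, truncated induction is then the
map $\cC(I)\to\cC(I')$ induced by the inclusion $\cD_I\subseteq\cD_{I'}$.
\end{abschnitt}

\section{Products across an infinite bond} \label{sec:bond}

In this section we assume that $s_1,s_2\in S$ are such that $s_1s_2$ has
infinite order. We put
\[ S_1=S\setminus\{s_2\},\qquad S_2=S\setminus\{s_1\},\qquad S_0=S_1\cap S_2,\]
and write $W_i,H_i,\cD_i,X_i,Y_i,\approx_i$ for the objects attached to
$S_i$. Every statement has a counterpart in which $1$ and $2$ are exchanged.

\begin{abschnitt} {\bf Syllables.} \label{syll} Take a reduced expression
of $w\in W$, delete all letters other than $s_1,s_2$, and replace each run
of equal letters by a single letter. Let $\sigma(w)$ be the resulting
alternating word and $\lambda(w)$ its length. No braid relation involves
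both $s_1$ and $s_2$, so $\sigma(w)$ does not depend on the expression.

If $1\neq x\in X_1$, then $s_2$ is the only right descent of $x$, and so
$\sigma(x)$ ends in $s_2$. For such $x$, we note two facts.
\begin{itemize}
\item[(a)] The shortest element of $xW_2$ is shorter than $x$.
\item[(b)] If $g,g'\in W_0$ and $[z](T_{xg}T_{g'x^{-1}})\neq0$, then
$\lambda(z)\leq2\lambda(x)-1$.
\end{itemize}
The first is clear. For the second, observe that $z$ has a reduced
expression which is a subword of the concatenation of reduced expressions
of $x,g,g',x^{-1}$.
\end{abschnitt}

We say that a pair $(q,y)$ is a \emph{cut} of $z=qy$ if, for some
$i\in\{1,2\}$, the word $\sigma(q)$ ends in $s_i$ and $y\in Y_i$.

\begin{lem} \label{cuts} Let $(q,y)$ be a cut of $z$.
\begin{itemize}
\item[(a)] We have $l(z)=l(q)+l(y)$, and $z,q$ have the same left descents.
\item[(b)] If $(q',y')$ is a cut of $z$ with $\lambda(q')\leq\lambda(q)$,
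then $q'$ is a prefix of $q$.
\end{itemize}
\end{lem}

\begin{proof} (a) We prove the formula for $l(z)$ by induction on $l(y)$.
We may assume that $i=1$ and $y\neq1$. Write $q=xu$ with $x\in X_2$ and
$u\in W_2$. As $\sigma(q)$ ends in $s_1$, we have $u\in W_0$. Write
$y=y_1y_2$ with $y_1\in W_2$ and $y_2\in Y_2$. The only left descent of $y$
is $s_2$. So $y_1$ involves $s_2$ and is shortest in $W_0y_1$. It follows
that $qy_1=x(uy_1)$ has length $l(q)+l(y_1)$ and that $\sigma(qy_1)$ ends in
$s_2$. We now apply the induction hypothesis to the cut $(qy_1,y_2)$.

Every left descent of $q$ is therefore a left descent of $z$. If $r\in S$
and $rq>q$, then $(rq,y)$ is again a cut, and so $rz>z$.

(b) We use induction on $\lambda(q')$. The words $\sigma(z)$, $\sigma(q)$,
$\sigma(q')$ begin with the same letter, say $s_j$. Write $q=q_1q_2$ with
$q_1\in W_j$ and $q_2\in Y_j$; then $\sigma(q)=s_j\sigma(q_2)$. If $q_2=1$,
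then $i=j$ and $y\in Y_j$. Otherwise $(q_2,y)$ is a cut, and $q_2y\in Y_j$
by (a). In both cases $q_1$ is the left $W_j$-component of $z$. The same
applies to $q'$, so $q'=q_1q_2'$ with $q_2'\in Y_j$. If $q_2'=1$, we are
done. Otherwise $q_2\neq1$, and we apply the induction hypothesis to the
cuts $(q_2,y)$ and $(q_2',y')$ of $q_1^{-1}z$.
\end{proof}

In particular, for $x\in X_1$, $w\in W_1\setminus W_0$ and $y\in Y_1$, the
pair $(xw,y)$ is a cut, and we have
\begin{equation} \label{add}
T_xT_wT_y=T_{xwy},\qquad \lambda(xwy)=\lambda(x)+1+\lambda(y).
\end{equation}

The following computation is the basis of everything in Section~5.

\begin{prop} \label{key} Let $x\in X_1$, $y\in Y_1$ and $z\in W$. Assume
that
\begin{equation*}
g^z_{xk,\,k'y}=0\qquad\mbox{for all $k,k'\in W_0$}.\tag{$*$}
\end{equation*}
Let $u,u'\in W_1$. If $z=xwy$ for some $w\in W_1\setminus W_0$ with
$\ba(w)=\ba(z)$, then $g^z_{xu,\,u'y}=g^w_{u,u'}$. Otherwise
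$g^z_{xu,\,u'y}=0$.
\end{prop}

\begin{proof} Put $b=\ba(z)$. Let $E\colon H_1\to H_0$ be the $A$-linear map
with $E(T_w)=T_w$ for $w\in W_0$ and $E(T_w)=0$ otherwise. It is a map of
$(H_0,H_0)$-bimodules. We define linear maps $H_1\to A$ by
\[ f(h)=[z](T_xhT_y),\qquad f_0=f\circ E,\qquad f_1=f-f_0.\]
By (\ref{deg})(c), we have $f(c_w)=0$ if $\ba(w)>b$. Write
$T_uT_{u'}=\sum_w m_wc_w$. By (\ref{deg})(b), the integer $g^z_{xu,\,u'y}$
is the coefficient of $v^b$ in
\begin{equation} \label{split}
f(T_uT_{u'})=\sum_{\ba(w)\leq b}m_wf_0(c_w)+\sum_{\ba(w)\leq b}m_wf_1(c_w).
\end{equation}
Here $w$ runs over $W_1$, and $m_w$ has degree $\leq\ba(w)$, with
coefficient $g^w_{u,u'}$ at $v^{\ba(w)}$.

We first show that the first sum in (\ref{split}) has degree $<b$. Let
$w_1,w_2\in W_1$. Write $w_1=ky_1$ and $w_2=x_2k'$, with $k,k'\in W_0$,
$y_1\in Y_0$ and $x_2\in X_0$. Let $\tau$ be the standard trace on $H$, so
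that $\tau(T_wT_{w'})=\delta_{ww',1}$. For $r\in W_0$, the coefficient of
$T_r$ in $T_{y_1}T_{x_2}$ is $\tau(T_{r^{-1}y_1}T_{x_2})$. Since $y_1$ and
$x_2^{-1}$ both lie in $Y_0$, this vanishes unless $r=1$ and $y_1=x_2^{-1}$.
Hence $E(T_{w_1}T_{w_2})$ is $0$ or $T_kT_{k'}$, and $f_0(T_{w_1}T_{w_2})$
is $0$ or $[z](T_{xk}T_{k'y})$. By ($*$) and (\ref{deg})(b),
\[ \deg f_0(T_{w_1}T_{w_2})<b\qquad\mbox{for all $w_1,w_2\in W_1$}.\]
Taking $w_2=1$, we see that the degrees of the $f_0(c_w)$ are bounded above.
Lemma~\ref{forms}, applied to $W_1$, now gives $\deg f_0(c_w)<b-\ba(w)$ for
all $w\in W_1$. This proves the claim.

By (\ref{add}), we have $f_1(T_w)=[z]T_{xwy}$ for $w\notin W_0$, and
$f_1(T_w)=0$ for $w\in W_0$. By (\ref{deg})(a), it follows that $f_1(c_w)$
has degree $\leq0$. Its constant term is $1$ if $w\notin W_0$ and $z=xwy$,
and $0$ otherwise. So a term of the second sum in (\ref{split}) can
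contribute to $v^b$ only if $w\notin W_0$, $z=xwy$ and $\ba(w)=b$. Its
contribution is then $g^w_{u,u'}$.
\end{proof}

\begin{cor} \label{amax} Let $x\in X_1$, $w\in W_1\setminus W_0$ and
$y\in Y_1$. Then
\[ \ba(xwy)=\max\{\ba(xw),\ba(wy)\}.\]
\end{cor}

\begin{proof} Put $z=xwy$. The inequality $\geq$ holds by (\ref{deg})(d).
For the converse, consider all tuples $(i,x',u,u',y')$ with $i\in\{1,2\}$,
$x'\in X_i$, $y'\in Y_i$, $u,u'\in W_i$ and $g^z_{x'u,\,u'y'}\neq0$. Such
tuples exist by the definition of $\ba(z)$. Choose one with $l(x')+l(y')$
minimal. We claim that
\[ z=x'w'y'\qquad\mbox{for some $w'\in W_i\setminus W_0$ with
$\ba(w')=\ba(z)$}.\]
If $x'=y'=1$, then $z\in W_i$ and we take $w'=z$. Otherwise, let
$k,k'\in W_0$, and decompose $x'k$ and $k'y'$ with respect to $W_{3-i}$. By
(\ref{syll})(a) and its analogue for $y'$, the sum of the lengths of the new
coset representatives is less than $l(x')+l(y')$. So ($*$) holds for
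$x',y',z$ by minimality, and the claim follows from Proposition~\ref{key}.

Suppose that $\lambda(x')\leq\lambda(x)$. By Lemma~\ref{cuts}(b), the
element $x'w'$ is a prefix of $xw$. Hence
$\ba(z)=\ba(w')\leq\ba(x'w')\leq\ba(xw)$. Otherwise
$\lambda(y')<\lambda(y)$ by (\ref{add}), and the same argument for $z^{-1}$
gives $\ba(z)\leq\ba(wy)$.
\end{proof}

\section{Constructible representations} \label{sec:con}

The next two propositions keep the assumptions of Section~4. Together they
say that $\cC(S)$ is the pushout of $\cC(S_1)$ and $\cC(S_2)$ over
$\cC(S_0)$.

\begin{prop} \label{surj} Let $d\in\cD$. There exist $i\in\{1,2\}$,
$x\in X_i$ and $d_0\in\cD_i$ such that $d=xd_0x^{-1}$,
$l(d)=2l(x)+l(d_0)$, and $xd_0$ links $d$ to $d_0$.
\end{prop}

\begin{proof} Let $\Phi$ be the right cell of $d$. Among the triples
$(i,x,u)$ with $x\in X_i$, $u\in W_i$ and $xu\in\Phi$, choose one with
$l(x)$ minimal; say $i=1$. By (\ref{parab})(b), we may replace $u$ by the
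element $d_0\in\cD_1$ in its right cell. If $x=1$, then $d=d_0$ and there is
nothing to prove.

Let $x\neq1$. By (\ref{syll})(a) and minimality, we have
$xW_0\cap\Phi=\varnothing$. Hence, by (\ref{ringJ})(a), condition ($*$)
holds for $x$, $y=x^{-1}$ and every $z\in\Phi$. Put $p=xd_0$. The element
$t_pt_p^*$ is a combination of the $t_z$ with $z\in\Phi$, and it is non-zero
because $\langle e_d,t_pt_p^*\rangle=1$. We compute its coefficients by
Proposition~\ref{key}, with $u=u'=d_0$. Since $t_{d_0}t_{d_0}=\pm t_{d_0}$,
we find that
\[ d_0\notin W_0,\qquad \ba(d_0)=\ba(d),\qquad t_pt_p^*=\pm t_{xd_0x^{-1}}.\]
By Lemma~\ref{inv}, the element $p$ is invertible and $d=xd_0x^{-1}$. The
lengths add by Lemma~\ref{cuts}(a). Finally, $p\sim_\cL d_0$ by
(\ref{deg})(d).
\end{proof}

\begin{prop} \label{inj} On $\cD_1\cup\cD_2$, the relation $\approx$ is the
equivalence relation generated by $\approx_1$ and $\approx_2$.
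\end{prop}

\begin{proof} Let $\approx'$ be the relation generated by $\approx_1$ and
$\approx_2$. Suppose that $w$ links $d\in\cD_1\cup\cD_2$ to $d'\in\cD_i$.
Write $w=xu$ with $x\in X_i$ and $u\in W_i$. We prove that $d\approx'd'$ by
induction on $l(x)$. We may assume that $i=1$. Put $b=\ba(w)$.

\emph{Step 1: $u$ is invertible.} As $t_we_{d'}=t_w$, the polynomial
$h_{w,d',w}$ has degree $b$. By (\ref{parab})(a) it equals $h_{u,d',u}$. So
$b\leq\ba(u)$, and $\ba(u)=b$ by (\ref{deg})(d). Using (\ref{parab})(a)
again, we obtain for all $u'\in W_1$:
\[ \langle t_{u'},t_w^*t_w\rangle=g^w_{w,u'}=g^u_{u,u'}
=\langle t_{u'},t_u^*t_u\rangle.\]
Both $t_w^*t_w=e_{d'}$ and $t_u^*t_u$ lie in $J_{S_1}$, so they are equal.
Thus $u$ links some $d_1\in\cD_1$ to $d'$, and $d_1\approx_1d'$. If $x=1$,
then $d=d_1$ and we are done. From now on, let $x\neq1$. By
(\ref{parab})(b), we have $xd_1\sim_\cR w$, and so $\ba(xd_1)=b=\ba(d_1)$.

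\emph{Step 2: $d_1\in W_0$.} Assume the contrary, and put $z=xd_1x^{-1}$.
Since $\ba$ is invariant under inversion, Corollary~\ref{amax} gives
$\ba(z)=b$. By (\ref{add}), we have $\lambda(z)=2\lambda(x)+1\geq3$. So
($*$) holds for $x$, $y=x^{-1}$ and $z$, by (\ref{syll})(b).
Proposition~\ref{key} yields
\[ g^z_{w,w^{-1}}=g^{d_1}_{u,u^{-1}}=\pm1.\]
But $t_wt_w^*=e_d$, and so $z=d$. This is impossible, since
$\lambda(d)\leq1$.

\emph{Step 3.} The element $w$ links $d$ to $d'$, and $u^{-1}$ links $d'$ to
$d_1$. So $t_wt_{u^{-1}}=\pm t_{w_1}$, where $w_1$ links $d$ to $d_1$. By
(\ref{parab})(a) and the equality $\ba(xd_1)=\ba(d_1)$, the coefficient of
$t_{xd_1}$ in this product is $g^{d_1}_{u,u^{-1}}\neq0$. Hence $w_1=xd_1$.
By Step~2, we have $d_1\in\cD_2$ and $w_1\in xW_2$. The shortest element of
this coset is shorter than $x$. The induction hypothesis, with $i=2$, gives
$d\approx'd_1$. Therefore $d\approx'd'$.
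\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}] Let
$\cD^\flat=\bigcup_{I\in\cI}\cD_I$, and let $\approx^\flat$ be the
equivalence relation on $\cD^\flat$ generated by the $\approx_I$ with
$I\in\cI$. Since $\cD_I\cap\cD_{I'}=\cD_{I\cap I'}$, the colimit in the
theorem is $\cD^\flat/{\approx^\flat}$. In view of (\ref{trunc}), we have to
prove two statements:
\begin{itemize}
\item[(a)] Every $d\in\cD$ has the form $xd_0x^{-1}$, with
$d_0\in\cD^\flat$, $l(d)=2l(x)+l(d_0)$ and $d\approx d_0$.
\item[(b)] If $d,d'\in\cD^\flat$ and $d\approx d'$, then
$d\approx^\flat d'$.
\end{itemize}
We use induction on $|S|$. If $S\in\cI$, both statements are trivial.
Otherwise, choose $s_1,s_2$ as in Section~4. Statement (a) follows from
Proposition~\ref{surj} and the induction hypothesis for $W_i$.

Consider (b). Every $I\in\cI$ lies in $S_1$ or in $S_2$, and so
$d,d'\in\cD_1\cup\cD_2$. By Proposition~\ref{inj}, there is a chain from $d$
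to $d'$ in which consecutive terms are related by $\approx_1$ or
$\approx_2$. We may assume that the two relations alternate. Then all
intermediate terms lie in $\cD_0$. By (a) for $W_0$, each of them may be
replaced by a $\approx_0$-equivalent element of $\cD^\flat\cap W_0$. By (b)
for $W_1$ and $W_2$, consecutive terms are now related by $\approx^\flat$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corA}] All $W_I$ with $I\in\cI$ are
finite, so the colimit in Theorem~\ref{mainA} is a finite set. The left cell
modules of these $W_I$ afford constructible representations by the main
theorem of \cite{Ge05}.
\end{proof}

\begin{rem} The set $\cC(S)$ is also finite if every irreducible
$2$-spherical parabolic subgroup is finite or affine. Indeed, each $W_I$
with $I\in\cI$ then has finitely many left cells, by \cite[18.2]{Lu03}.
\end{rem}

\section{Cells and idempotents} \label{sec:idem}

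In this section $W$ is again arbitrary. Let $\hat{A}=\Z((v^{-1}))$. If $M$
is a free $A$-module with a given basis, let $\hat{M}$ be the set of formal
$\hat{A}$-combinations of the basis elements in which, for every integer
$n$, only finitely many coefficients have degree $\geq n$. The degrees of
the $h_{x,y,z}$ are bounded. Hence $\hat{H}$ is a ring, each
$\hat{H}_{\geq n}$ is an ideal, and each $\widehat{[\Gamma]}$ is an
$\hat{H}$-module.

\begin{lem} \label{lusiso} Let $n\geq0$, and assume that only finitely many
$d\in\cD$ satisfy $\ba(d)<n$. Then $h\mapsto(h\cdot c_d)_d$ induces an
isomorphism of left $\hat{H}$-modules
\[ \hat{H}/\hat{H}_{\geq n}\ \stackrel{\sim}{\longrightarrow}
\bigoplus_{d\in\cD,\ \ba(d)<n}\widehat{[\Gamma_d]}.\]
\end{lem}

\begin{proof} By (\ref{deg})(c), the ideal $\hat{H}_{\geq m}$ annihilates
$\widehat{[\Gamma_d]}$ if $\ba(d)<m$. So the map is well defined, and it is
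enough to show that, for each $m<n$, the induced map
\[ \hat{H}_{\geq m}/\hat{H}_{\geq m+1}\longrightarrow
\bigoplus_{\ba(d)=m}\widehat{[\Gamma_d]}\]
is bijective. The sum is finite, so both sides are the completion of the
free $A$-module on $\{c_w\mid\ba(w)=m\}$. By (\ref{ringJ})(b), the map sends
$c_w$ to $v^m(\pm c_w+v^{-1}\beta_w)$, where $\beta_w$ is a finite
$\Z[v^{-1}]$-combination of basis elements. Such a map is inverted by a
geometric series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}] Suppose that $\cD$ is finite.
For large $n$ we have $\hat{H}_{\geq n}=0$. Lemma~\ref{lusiso} then shows
that each $\widehat{[\Gamma]}$ is a direct summand of $\hat{H}$.

Now suppose that $\cD$ is infinite. Since $\ba$ is bounded, there is a
smallest $n$ such that infinitely many $d\in\cD$ satisfy $\ba(d)=n$. We show
that one of the finitely many modules $\widehat{[\Gamma]}$ with
$\ba(\Gamma)<n$ is not projective.

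Assume that they are all projective. By Lemma~\ref{lusiso}, so is
$\hat{H}/\hat{H}_{\geq n}$. Hence $\hat{H}_{\geq n}=\hat{H}e$ for an
idempotent $e=\sum_w\epsilon_wc_w\in\hat{H}_{\geq n}$. Let $d\in\cD$ with
$\ba(d)=n$. Then $c_de=c_d$, and comparing the coefficients of $c_d$ gives
\[ 1=\sum_{\ba(w)\geq n}\epsilon_w\,h_{d,w,d}.\]
If $h_{d,w,d}\neq0$, then $d\leq_\cL w$. Since $\ba(w)\geq n$, it follows
from (P4) and (P9) that $w\in\Gamma_d$. Moreover, $\deg h_{d,w,d}\leq n$. So
$\Gamma_d$ contains an element $w$ with $\deg\epsilon_w\geq-n$. This holds
for infinitely many disjoint cells $\Gamma_d$, which contradicts
$e\in\hat{H}$.
\end{proof}

\section{Examples} \label{sec:ex}

\begin{exmp} Let $W$ be right-angled and $L$ arbitrary; then (P) holds by
\cite{Xie}. For $I\in\cI$, the group $W_I$ is elementary abelian. Each of
its elements is a distinguished involution and forms a two-sided cell by
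itself, so $\approx_I$ is equality. By Theorem~\ref{mainA}, the left cell
modules of $W$ up to based isomorphism are in bijection with the subsets of
$S$ whose elements commute pairwise.
\end{exmp}

\begin{exmp} Let $S=\{r_1,\ldots,r_n\}$ with $n\geq2$. Assume that
$r_ir_{i+1}$ has order $3$, and that $r_ir_j$ has infinite order for
$|i-j|>1$. Then $L$ is constant on $S$, and the maximal members of $\cI$ are
the $n-1$ subsets of type $A_2$. The element $r_ir_{i+1}$ links $r_i$ to
$r_{i+1}$. So $\cC(S)$ has $n+1$ elements, represented by the left cells of
$1$, of $r_1$, and of the elements $r_ir_{i+1}r_i$.
\end{exmp}

\begin{exmp} Let $S=\{r,s_1,s_2\}$ and $L=l$. Assume that $r$ and $s_1$
commute, and that $rs_2$ and $s_1s_2$ have infinite order. By the first
example, $\cC(S)$ has five elements. In the notation of Section~4, let
$x=(rs_2)^k\in X_1$ and $p=xrs_1$, where $k\geq1$. We have $\ba(p)\geq2$,
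while $\ba\leq1$ on the infinite dihedral group $W_2\supseteq xW_0$. So
($*$) holds for $x$, $y=x^{-1}$ and all $z\sim_\cR p$. As in the proof of
Proposition~\ref{surj}, we conclude that $xrs_1x^{-1}\in\cD$. Thus $W$ has
infinitely many left cells. By Theorem~\ref{mainB}, at least one of the five
completed left cell modules is not projective.
\end{exmp}

\begin{rem} \label{open} It is natural to ask whether Theorem~\ref{mainA}
remains true when $\cI$ is replaced by the set of all $I$ such that $W_I$ is
finite. By the theorem, it would be enough to settle this for $2$-spherical
groups. We have not been able to do so. Our argument rests on (\ref{add}),
which has no direct analogue there. For instance, in type $\tilde{A}_2$ with
generators $r_0,r_1,r_2$ and $I=\{r_1,r_2\}$, we have $r_1r_0\in X_I$ and
$r_0r_2\in Y_I$, and $r_1r_2$ lies in no proper standard parabolic subgroup
of $W_I$. Yet $(r_1r_0)(r_1r_2)(r_0r_2)=r_0r_1r_2r_0$ has length $4$.
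\end{rem}

\end{document}
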